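# A crossing-change proof of the Nozaki–Sato–Suzuki formula for the LMO functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki, Sato and Suzuki computed, modulo integral diagrams, the degree $n+1$ part of the LMO functor under surgery on a graph clasper with $n$ nodes. We give a simpler proof. Modulo integral diagrams, the degree one part of the LMO functor is an explicit quadratic expression in linking numbers, as one sees by changing a crossing. The formula can then be read off from the linking numbers of the leaves, without putting the clasper in normal form or decomposing its exterior into elementary cobordisms.

## 1. Introduction

### Notation

Let $U=\Sigma_{g,1}\times[-1,1]$. It is the exterior of a bottom-top tangle in the standard cube, with arcs $1^\pm,\dots,g^\pm$. Put $(i^\pm)^*=i^\mp$. The arcs $a$ and $a^*$ have linking number $1$, and all other entries of the linking matrix vanish.

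Jacobi diagrams are taken modulo the AS, IHX and self-loop relations. The *degree* of a diagram is its number of trivalent vertices. Let $\mathcal A_n^Y$ be the $\mathbb Z$-module spanned by the strutless diagrams of degree $n$ with legs colored by $1^\pm,\dots,g^\pm$. The connected ones span a direct summand $\mathcal A_n^c$. We write $T(a,b,c)$ for the tripod with legs colored $a,b,c$.

For rational combinations of diagrams, $x\equiv y$ means that $x-y$ is *integral*, that is, an integer combination of diagrams. This is equality after tensoring with $\mathbb Q/\mathbb Z$. Since $\frac12D\equiv-\frac12D$, signs and cyclic orders do not matter in a term with coefficient $\frac12$.

Let $v\neq w$ be legs of color $a$ in a diagram $J$. Define three operations.

- $d_vJ$: replace $v$ by two adjacent legs of color $a$, attached to the same line.
- $b_vJ$: glue $v$ to one leg of a tripod whose other legs are colored $a$ and $a^*$.
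- $m_{vw}J$: glue $v$ and $w$ to two legs of a tripod whose third leg is colored $a$.

Set
$$
\delta J=\sum_v(d_vJ+b_vJ)+\sum_{\{v,w\}}m_{vw}J,\qquad \mathbb YJ=\sum_{K}J\sqcup K .
$$
Here $v$ runs over all legs, $\{v,w\}$ over unordered pairs of distinct legs of equal color, and $K$ over the tripod components of $J$.

For a graph clasper $G$ in a cobordism $M$, put $[M,G]=\sum_{G'}(-1)^{|G'|}M_{G'}$, summed over the subsets $G'$ of the set of components of $G$. A clasper in $U$ *realizes* $J$ if it has the shape of $J$ and each leg of color $a$ corresponds to a leaf which is a small $0$-framed meridian of the arc $a$. Let $\widetilde Z^Y$ be the strutless part of the LMO functor.

**Theorem** ([NSS, Theorem 1.1]). *Let $J$ be a diagram of degree $n\ge1$ without struts or self-loops, and let $G$ realize $J$. Then*
$$
\widetilde Z^Y_{n+1}[U,G]\equiv\tfrac12(\delta J+\mathbb YJ).\tag{1}
$$
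*If $J$ is connected, then*
$$
\big(\log\widetilde Z^Y(U_G)\big)_{n+1}\equiv\tfrac12\,\delta J.\tag{2}
$$

In the notation of [NSS], the left sides are $\overline Z_{n+1}(\mathfrak S(J))$ and $\bar z_{n+1}(\mathfrak s(J))$, where $\mathfrak S$ and $\mathfrak s$ are the surgery maps. The diagrams in the theorem generate $\mathcal A_n^Y$ and $\mathcal A_n^c$. Thus (1) and (2) are exactly the two commutative squares of [NSS], for all $g$ and $n$:
$$
\overline Z_{n+1}\circ\mathfrak S=(\mathrm{id}\otimes\tfrac12)\circ(\delta+\mathbb Y),\qquad
\bar z_{n+1}\circ\mathfrak s=(\mathrm{id}\otimes\tfrac12)\circ\delta .
$$

### Previous work

Cheptea, Habiro and Massuyeau [CHM] constructed the LMO functor and computed the leading term of a surgery bracket. They cut out the clasper and applied functoriality. The theorem above, which gives the next term, is due to Nozaki, Sato and Suzuki. They used it to find torsion in the abelianized Johnson kernel, and later treated degree $n+2$ [NSS2]. Faes, Massuyeau and Sato [FMS] obtained a version for arbitrary claspers, with the theorem as an input.

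The only earlier proof I know is the one in [NSS, §4]. It computes the functor on the exterior of the clasper in three stages.

1. It chooses a normal form for the clasper and decomposes the exterior into braidings $\psi^{\pm1}$, clasps $c$, and two infinite families of cobordisms $\Delta_t^m,\Delta_b^m$.
2. It evaluates those families by induction, using further decompositions and the tabulated values of $\Delta,\psi,\mu,v_\pm$.
3. It composes the resulting series, using also the values of $c$ and of the associativity cobordisms.

### What is new

We replace all three stages by one parity lemma (§3), proved by a single crossing-change computation. The lemma also explains the formula: the terms $b_vJ$ and $m_{vw}J$ correspond to the paths of length two in the graph of linking numbers. The argument works for any position of the clasper, any parenthesization and any rational associator.

Like [NSS], we start from the gluing formula of [CHM], and we obtain the terms $d_vJ$ and $\mathbb YJ$ from the value of the functor on one standard Y-clasper. The proof is complete at the end of §4. In §5 we show that even this last value is forced by its leading term, so no tabulated correction term is needed.

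The lemma is related to the known link between the Kontsevich integral and Milnor's invariants [HM], and its proof resembles Polyak's skein relation for the triple linking number [Po]. The new point is that this elementary fact contains all that is needed about the exterior of the clasper.

## 2. Standard facts

A *bottom-top tangle* consists of framed oriented arcs in a homology cube. Each arc joins two adjacent marked points of the top face, or of the bottom face. Its linking numbers $\ell_{ab}$, with framings on the diagonal, are those of the link obtained by closing each arc. If the top arcs have zero linking matrix, the exterior is a *Lagrangian cobordism*. The trivial top arc and the trivial bottom arc give cobordisms $\varepsilon$ and $\eta$.

Facts (Z1) and (Z2) are from [CHM, §§3–5]. See also the review in [Ma, §2].

**(Z1)** The LMO functor $\widetilde Z$ assigns to a Lagrangian cobordism a series of diagrams colored by its arcs. It sends tensor product to disjoint union. It sends composition to the sum of all ways of gluing all the top legs of one factor to the correspondingly colored bottom legs of the other. Moreover,
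$$
\widetilde Z(M)=\exp\Big(\tfrac12\sum_{a,b}\ell_{ab}\,s_{ab}\Big)\sqcup\widetilde Z^Y(M),
$$
where $s_{ab}$ is the strut colored $a,b$, and $\widetilde Z^Y(M)$ is the exponential of a series of connected diagrams of positive degree. One has $\widetilde Z(\varepsilon)=\widetilde Z(\eta)=\widetilde Z^Y(U)=\emptyset$.

**(Z2)** If $M$ is the exterior of a tangle $\gamma$ in the standard cube with $p$ top arcs, then by definition
$$
\widetilde Z(M)=\chi^{-1}Z(\gamma)\circ\tau^{\otimes p}.
$$
Here $Z$ is the Kontsevich integral, $\chi$ is the symmetrization map, and $\tau$ is a fixed series on two colors whose degree zero part is the identity morphism. The series $Z(\gamma)$ is a product of local factors. A crossing of sign $\pm$ contributes $\exp(\pm t/2)$, where $t$ is a chord at that crossing. Every other factor is $1$ plus terms with at least two chords.

A *Y-clasper* is a clasper with one node and three leaves. The handlebody $\varepsilon^{\otimes3}$ is a regular neighborhood of a standard Y-clasper, whose leaves are meridians of the three arcs. Let $\mathsf Y$ be the result of surgery on it, and put $W=\widetilde Z(\mathsf Y)$.

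**(Z3)** The series $W$ is strutless, and $W=\emptyset+R+W_2+(\text{degree}\ge3)$. Here $R$ is a suitably oriented tripod with one leg of each color, and
$$
W_2\equiv\tfrac12R\sqcup R+\tfrac12\sum_hd_hR ,
$$
where $h$ runs over the three legs.

This is an entry of [CHM, Table 5.2]. The congruence is proved independently in §5.

**(C1)** Let $G$ be a graph clasper with $n$ nodes. Cut each edge between nodes and insert a small Hopf link of two $0$-framed leaves. The result is a union $G^\circ$ of $n$ Y-claspers, and $[M,G]=\pm[M,G^\circ]$ [GGP, Theorem 2.4 and Corollary 2.5].

## 3. The parity lemma

**Lemma.** *Let a Lagrangian cobordism $N$ be the exterior of a bottom-top tangle $\gamma$ in the standard cube. Then*
$$
\widetilde Z^Y_1(N)\equiv\frac12\sum_a\sum_{\{b,c\}}\ell_{ab}\,\ell_{ac}\;T(a,b,c),
$$
*where $a$ runs over the arcs and $\{b,c\}$ over unordered pairs of distinct arcs other than $a$.*

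*Proof.* Over $\mathbb Q$, a tripod with a repeated color vanishes by AS. In particular, the two-colored series $\tau$ has no degree one part. By (Z2), it therefore suffices to fix distinct arcs $a,b,c$ and prove that the coefficient $y(\gamma)$ of $T(a,b,c)$ in $\chi^{-1}Z(\gamma)$ satisfies
$$
y(\gamma)\equiv\tfrac12(\ell_{ab}\ell_{ac}+\ell_{ab}\ell_{bc}+\ell_{ac}\ell_{bc})\pmod{\mathbb Z}.\tag{3}
$$
We prove this for every bottom-top tangle in the standard cube, Lagrangian or not. Crossing changes turn $\gamma$ into a split union of arcs, for which both sides vanish. So we need only compare the changes of the two sides at one crossing $o$.

Only the two-chord part of $Z(\gamma)$ contributes to $y$. By STU, a diagram with chords $ab$ and $ac$ contributes $\pm\frac12$, and the sign reverses when the two feet on $a$ are exchanged. The same holds with $a,b,c$ permuted. All other two-chord diagrams contribute $0$.

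Let $\gamma_+$ and $\gamma_-$ be the tangles in which $o$ is positive and negative. Since $e^{t/2}-e^{-t/2}=t+O(t^3)$, the two-chord part of $Z(\gamma_+)-Z(\gamma_-)$ is
$$
\frac12\sum_{x\ne o}\operatorname{sign}(x)\cdot(\text{the diagram with chords at the crossings } o \text{ and } x).
$$
Hence neither side of (3) changes unless $o$ joins two different arcs among $a,b,c$.

Say that $o$ joins $a$ and $b$, and cuts them into subarcs $a',a''$ and $b',b''$. For a subarc $\alpha$, let $\lambda(\alpha)\in\frac12\mathbb Z$ be half the signed number of its crossings with $c$. Then $\lambda(a')+\lambda(a'')=\ell_{ac}$ and $\lambda(b')+\lambda(b'')=\ell_{bc}$. Therefore
$$
\begin{aligned}
y(\gamma_+)-y(\gamma_-)&=\pm\tfrac12\big(\lambda(a')-\lambda(a'')\big)\pm\tfrac12\big(\lambda(b')-\lambda(b'')\big)\\
&\equiv\lambda(a')+\lambda(b')+\tfrac12(\ell_{ac}+\ell_{bc})\pmod{\mathbb Z}.
\end{aligned}
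$$
In the projection, $a'\cup b'$ is a path between two boundary points. These points do not separate the two endpoints of $c$, which are adjacent. So the path crosses $c$ an even number of times, and $\lambda(a')+\lambda(b')\in\mathbb Z$.

Thus $y$ changes by $\frac12(\ell_{ac}+\ell_{bc})$ modulo $\mathbb Z$. So does the right side of (3), because $\ell_{ab}$ changes by $1$. $\square$

## 4. Proof of the theorem

### Step 1. Cut out the claspers

This step is the argument of [CHM, proof of Theorem 7.11].

Let $M$ be a Lagrangian cobordism with tangle $\gamma$ and set of arcs $C$. Let $F=F_1\sqcup\dots\sqcup F_n$ be disjoint Y-claspers in $M$, with set of leaves $L$. Remove a regular neighborhood of each $F_j$, together with a tube joining it to the bottom face. Call the result $N$.

The tangle of $N$ is $\gamma$ together with one new bottom arc for each leaf. This arc is obtained by cutting the leaf open and dragging its ends along the edge and the tube. So $N$ is Lagrangian, its arcs are indexed by $C\cup L$, and its linking numbers are those of $\gamma$ and the leaves.

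For a subfamily $F'$ of $F$ we have
$$
M_{F'}=(\mathrm{Id}\otimes X_1\otimes\dots\otimes X_n)\circ N,
$$
where $X_j=\mathsf Y$ if $F_j\subset F'$, and $X_j=\varepsilon^{\otimes3}$ otherwise. Let $W^{(j)}$ be a copy of $W$ colored by the leaves of $F_j$. Taking the alternating sum and applying (Z1) gives
$$
\widetilde Z^Y[M,F]=(-1)^n\Big\langle\,\bigsqcup_{j=1}^n\big(W^{(j)}-\emptyset\big),\ \widetilde Z^Y(N)\Big\rangle.\tag{4}
$$
Here $\langle D,E\rangle$ is the weighted sum of all ways to do the following.

1. Glue every $L$-colored leg of $E$ to a leg of $D$ of the same color.
2. Join some of the remaining legs of $D$ in pairs. A pair colored $h,k$ has weight $\ell_{hk}$.
3. Recolor every other leg of $D$ by an element of $C$. Changing $h$ to $a$ has weight $\ell_{ha}$.

Rules 2 and 3 describe gluing to the exponential of struts in $\widetilde Z(N)$. Its denominators cancel against the permutations and flips of identical struts. The struts with both ends in $C$ are untouched; they form the strut factor of each $\widetilde Z(M_{F'})$, which is omitted in (4).

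The pairing is bilinear and adds degrees. Its weights are integers, so it takes a pair of integral elements to an integral element.

### Step 2. Extract degree $n+1$

Let $P_j$ be the tripod term of $W^{(j)}$, and put $P=P_1\sqcup\dots\sqcup P_n$. This diagram has exactly one leg of each color $h\in L$. By (4),
$$
\widetilde Z^Y_{<n}[M,F]=0,\qquad\widetilde Z^Y_n[M,F]=\pm\langle P,\emptyset\rangle\ \text{ is integral}.\tag{5}
$$
In degree $n+1$, the extra vertex comes either from one factor $W^{(j)}$ or from $\widetilde Z^Y_1(N)$. If $\gamma$ lies in the standard cube, then so does the tangle of $N$. In that case (Z3) and the Lemma give
$$
\widetilde Z^Y_{n+1}[M,F]\equiv
\frac12\sum_{h\in L}\langle d_hP,\emptyset\rangle
+\frac12\sum_{j=1}^n\langle P\sqcup P_j,\emptyset\rangle
+\frac12\sum_{x,\{y,z\}}\ell_{xy}\ell_{xz}\,\big\langle P,T(x,y,z)\big\rangle,\tag{6}
$$
where $x,y,z\in C\cup L$ are distinct. So far the claspers are arbitrary.

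### Step 3. Read off formula (1)

Take $M=U$ and $F=G^\circ$, as (C1) allows. The nonzero linking numbers are all $\pm1$, and they occur exactly between:

- an arc $a$ and the arc $a^*$;
- the leaf of a leg $v$ of $J$ and the arc that colors $v$;
- the two leaves $h,h'$ of an inserted Hopf link.

Rules 2 and 3 therefore rejoin the cut edges and restore the colors, so $\langle P,\emptyset\rangle=\pm J$. Also, $\langle D,\emptyset\rangle=0$ unless $D$ has equally many legs colored $h$ and $h'$, for each Hopf pair. We now evaluate the three sums in (6).

*First sum.* If $h$ is in a Hopf pair, then $d_hP$ has two legs colored $h$ and one colored $h'$, so the term vanishes. If $h$ is the leaf of a leg $v$, the term is $\pm d_vJ$.

*Second sum.* Suppose $F_j$ has a Hopf leaf. Its partner is not on $F_j$, since $J$ has no self-loop, so the term vanishes for the same reason. Otherwise $F_j$ corresponds to a tripod component $K$ of $J$, and the term is $\pm J\sqcup K$.

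*Third sum.* Each leaf links exactly one other element of $C\cup L$. So in a nonzero term, $x$ is an arc $a\in C$. The elements linking $a$ are $a^*$ and the leaves of the legs colored $a$. The pair $\{y,z\}=\{v,a^*\}$ gives $\pm b_vJ$, and the pair $\{v,w\}$ gives $\pm m_{vw}J$.

The total is congruent to $\frac12(\delta J+\mathbb YJ)$. This proves (1).

### Step 4. Take the logarithm

If $J$ is connected, then $[U,G]=U-U_G$. By (5) and (1),
$$
\widetilde Z^Y(U_G)=\emptyset\pm J+S+(\text{degree}\ge n+2),\qquad S\equiv\tfrac12(\delta J+\mathbb YJ).
$$
If $n\ge2$, then $\mathbb YJ=0$, and the degree $n+1$ part of the logarithm is $S$. If $n=1$, then $\mathbb YJ=J\sqcup J$, and that part is $S-\frac12J\sqcup J$. In both cases it is congruent to $\frac12\delta J$.

Since $\mathcal A^c_{n+1}$ is a direct summand of $\mathcal A^Y_{n+1}$, this equality holds in $\mathcal A^c_{n+1}\otimes\mathbb Q/\mathbb Z$. This proves (2). $\blacksquare$

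## 5. The congruence in (Z3) is forced

We derive the congruence for $W_2$ from the facts that $W$ is strutless and has leading term $R$. These express that the Borromean rings have linking numbers $0$ and triple linking number $\pm1$. We use (4), (5) and the Lemma, none of which depends on $W_2$, and two standard clasper moves.

**(C2)** Surgery on a Y-clasper is trivial if one leaf is $0$-framed and bounds a disk whose interior misses the clasper [GGP, Lemma 2.2].

**(C3)** Suppose one leaf of a Y-clasper $F$ is a band sum of two framed knots. Then surgery on $F$ equals surgery on two disjoint Y-claspers $F',F''$. Each has as its leaves one of these knots and parallel copies of the other two leaves of $F$ ([GGP, §4]; see [Le, §6.2] for this formulation). Hence
$$
[M,F]=[M,F']+[M,F'']-[M,F'\sqcup F''].\tag{7}
$$

Composing $\mathsf Y$ with $\eta$ in one slot deletes an arc, and so makes the surgery trivial by (C2). On $W$, this composition kills exactly the diagrams containing that color. So every diagram in $\log W$ contains all three colors. A connected diagram of degree $2$ with this property is a tree with four legs. Over $\mathbb Q$ it is either zero by AS or equal to some $\pm d_hR$. Thus
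$$
W_2=\tfrac12R\sqcup R+\sum_hq_h\,d_hR,\qquad q_h\in\mathbb Q .
$$

To find $q_h$, take $M=\varepsilon^{\otimes4}$ with arcs $a,b,c,e$. Let $F$ be a Y-clasper whose leaf $h$ is a band sum of meridians of $a$ and $b$, and whose other leaves are meridians of $c$ and $e$. We keep only the degree $2$ diagrams with exactly one leg of each color. By AS and IHX they form a free $\mathbb Z$-module on two trees $T_{ab},T_{ba}$. These are paths from $c$ to $e$, with legs $a,b$ attached on one side in the two possible orders.

Apply (4) to $F$. The term $W_2$ contributes $\pm q_h(T_{ab}+T_{ba})$. The Lemma gives $\widetilde Z_1^Y(N)\equiv\frac12T(h,a,b)$, which contributes $\frac12(T_{ab}-T_{ba})$ modulo integral diagrams, by IHX.

Now consider the right side of (7). For $F'$ and for $F''$, every term coming from $W_2$ has a repeated color, and the Lemma gives $\widetilde Z_1^Y(N)\equiv0$. The last bracket is integral in degree $2$ by (5). Therefore
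$$
\pm q_h(T_{ab}+T_{ba})+\tfrac12(T_{ab}-T_{ba})\equiv0,
$$
so $q_h\in\frac12+\mathbb Z$. $\square$

## Appendix. The maps in the commutative squares

The proof above does not use that $\delta$ is well defined on the module of diagrams. For completeness, we check that the maps in the two squares are homomorphisms. For the surgery maps this is standard clasper calculus ([Ha, §8.5], [CHM, §§7–8]).

**The maps $\overline Z_{n+1}$ and $\bar z_{n+1}$.** By (C1) and (5), the value of $\widetilde Z^Y$ on a bracket with $n+1$ nodes vanishes in degrees $\le n$ and is integral in degree $n+1$. So both maps descend to the graded quotients. The first is linear by definition. By (Z1), the failure of additivity of the second vanishes for $n\ge2$ for degree reasons. For $n=1$ it is a sum of gluings of two integral elements of degree one, and so is integral.

**The maps $\delta$ and $\mathbb Y$ modulo $2$.** Cyclic orders are irrelevant modulo $2$, so AS is respected. The operations $b_v$ and $m_{vw}$ glue a tripod onto legs, so they respect IHX. So does $\mathbb Y$, because an IHX relation leaves tripod components untouched.

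The operation $d_v$ sends an IHX relation to another one, unless $v$ is one of its four ends. In that case the relation reads $(A_1+A_2+A_3)D=0$, where $A_i$ attaches a leg with the color of $v$ to the $i$th half-edge at a fixed vertex of $D$. The $A_i$ commute, so modulo $2$ the image under $d_v$ is
$$
(A_1^2+A_2^2+A_3^2)D=(A_1+A_2+A_3)^2D=0 .
$$

A self-loop survives all these operations, unless its component is a loop with a single leg. Diagrams with such a component are zero, and AS and IHX relate them only to one another. On them, $\delta$ and $\mathbb Y$ are defined to be zero.
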